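# Perturbative Invariants of Rational Homology Spheres Are of Finite Type: a Proof by the Skein Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L. Rozansky's theorem that the perturbative invariant $S_n$ of rational homology spheres has Ohtsuki order $3n$, Ohtsuki′ order $2n$ and Garoufalidis order at most $n$. The last order is in fact exactly $n$. We allow arbitrary rational surgeries and homologically nontrivial link components. All three upper bounds come from one induction on the Kauffman bracket relation, without Feynman diagrams, the Kontsevich integral or claspers.

## 1. Introduction

Let $M$ be an oriented rational homology sphere (RHS). The trivial $SU(2)$ connection on $M$ is an isolated stationary point of the Chern–Simons action. Its contribution to Witten's invariant [Wi] at level $K-2$ is written as

$$
Z^{\rm (tr)}(M)=\frac{\sqrt2\,\pi}{\big(K\,|H_1(M,\mathbb Z)|\big)^{3/2}}\exp\Big(\sum_{n\ge1}S_n(M)\,t^n\Big),\qquad t=\frac{i\pi}{K}. \tag{1.1}
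$$

The mathematical counterpart of this expression is T. Ohtsuki's series $\tau(M)\in 1+h\,\mathbb Q[[h]]$, which we recall in Section 2.2. L. Rozansky ([R1, Section 5], [R2]) found that

$$
\log\tau(M)=\sum_{n\ge1}\big(S_n(M)-S_n(S^3)\big)\,t^n,\qquad h=e^{2t}-1. \tag{1.2}
$$

Since the path integral is not rigorously defined, we take eq. (1.2) as the definition of $S_n$. The constants $S_n(S^3)$ will play no role.

The main result of [R1] concerns alternating sums of $S_n$ over rational surgeries on the sublinks of a link in a RHS. It says that $S_n$ has order $3n$ with respect to algebraically split links, order $2n$ if their triple linking numbers also vanish, and order at most $n$ with respect to boundary links. The argument there rests on a formula for the colored Jones polynomial obtained from Feynman diagrams.

The rigorous proofs that we know pass through a universal invariant. A. Kricker and B. Spence [KS] treated algebraically split links in integer homology spheres by extracting a divisibility property of the Jones polynomial from the Kontsevich integral. T. Cochran and P. Melvin [CM, Theorem 2.5] extended that property to links in $S^3$ with further vanishing Milnor invariants, using the description [HM] of the tree part of the integral. One can also combine the recovery of $\tau$ from the LMO invariant [O3] with the universality theorems [Le], [BGRT] and the comparisons of filtrations in [HO], [GGP]. C. Lescop [Les] proved the analogous statements for the configuration space invariant and null-homologous links.

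We work directly with the Kauffman bracket in $M$, and we borrow three ideas. Alternating sums over "detours" of a link are due to M. Goussarov [Go]; we use them in the form of D. Bar-Natan's bracelets [BN]. S. Tsuji [T1], [T2] filtered skein algebras by augmentation ideals and obtained finite type invariants of integer homology spheres from the Torelli group. His work is the closest to ours in technique, and for $M=S^3$ our Proposition 3.1 is a version of his and Goussarov's estimates. The lattice of colors in Lemma 3.4 comes from P. Gilmer, G. Masbaum and P. van Wamelen [GMW].

The step that replaces the universal invariant is the induction in Proposition 3.2. Suppose that a detour lies in the $k$th power of the augmentation ideal. A homotopy trades it for $k$ ordinary detours. Every crossing change along the way produces a factor $h$ and consumes at most this detour and one ordinary detour. So if an ordinary detour has weight $1$, a special one weight $k$, and $h$ weight $k+1$, the total weight never drops. The three orders correspond to $k=2$, $k=3$ and large $k$.

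In Section 2 we recall the surgery formula at prime $K$ and the definition of $\tau$. In Section 3 we estimate the bracket of special links and deduce a surgery formula for them. In Section 4 we prove the theorem (Propositions 4.1 and 4.2). The lower bounds there use one quoted computation, K. Habiro's formula for the Borromean rings. In Section 5 we recover the bound of Melvin–Morton type on the colored Jones polynomial.

## 2. Surgery Formulas at Prime Values of $K$

### 2.1 General Considerations

Let $K>3$ be a prime, and put $d=(K-1)/2$, $q=e^{2\pi i/K}$ and $h=q-1$. The ring $\mathcal O=\mathbb Z_{(K)}[q]$, in which integer denominators prime to $K$ are allowed, is a discrete valuation ring. Its valuation satisfies $v(h)=1$, $v(K)=K-1$, and $v(q^a-1)=1$ for $K\nmid a$. Let $A$ be the primitive $2K$th root of unity with $A^4=q$. Then $-A$ is a power of $q$.

We normalize the Kauffman bracket of framed links in $S^3$ so that the empty link has value $1$. A trivial circle contributes the factor $\delta=-A^2-A^{-2}$. A crossing change and a full twist of the framing act by

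$$
\langle C_+\rangle-\langle C_-\rangle=(A-A^{-1})\big(\langle C_0\rangle-\langle C_\infty\rangle\big),\qquad \langle C^{\rm twisted}\rangle=-A^{\pm3}\langle C\rangle, \tag{2.1}
$$

where $C_0$ and $C_\infty$ are the two smoothings. Both $A-A^{-1}$ and $-A^{\pm3}-1$ are divisible by $h$.

A *color* is a polynomial in $z$ over $\mathbb Q(q)$. Coloring a framed knot by $z^m$ means taking $m$ parallel copies of it, and we write $\langle L;\omega_1,\dots,\omega_N\rangle$ for the multilinear extension of the bracket. The skein relations reduce every framed link in a solid torus to a color on its core. Put

$$
e_0=1,\quad e_1=z,\quad e_{i+1}=ze_i-e_{i-1},\qquad z_i=-A^{2i+2}-A^{-2i-2},\qquad \{m\}=A^{2m}-A^{-2m}.
$$

Thus $z_0=\delta$, and $e_i(\delta)=(-1)^i\{i+1\}/\{1\}$ is a unit of $\mathcal O$ for $i<d$. The factorization $z_i-z_j=(A^{j-i}-A^{i-j})(A^{i+j+2}-A^{-i-j-2})$ gives

$$
v(z_i-z_j)=2,\qquad 0\le i<j<d. \tag{2.2}
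$$

Let $\Omega=\sum_{i<d}e_i(\delta)e_i$. Let $U_\pm$ be the brackets of the $\pm1$-framed unknots colored by $\Omega$; they are complex conjugate. Let $(\omega,\omega')$ be the bracket of the colored $0$-framed Hopf link. We use the standard construction of the $SO(3)$ invariant [B1], [B2] in the following form.

1. We have $(\omega,e_i)=\omega(z_i)\,e_i(\delta)$. A bracket vanishes if one of its colors is divisible by $e_d-e_{d-1}$.
2. We have $\Omega(z_i)=0$ for $0<i<d$, and $U_+U_-=\Omega(\delta)$.
3. Let a RHS $M$ be obtained by surgery on a framed link $E\subset S^3$ whose linking matrix has $b_+$ positive and $b_-$ negative eigenvalues. For a framed link $C$ disjoint from $E$, the number
$$
\langle C\rangle_M=U_+^{-b_+}U_-^{-b_-}\,\langle C\cup E\rangle,\qquad E\text{ colored by }\Omega, \tag{2.3}
$$
depends only on the pair $(M,C)$.

The $SO(3)$ invariant is $\tau_K(M)=\langle\emptyset\rangle_M$. The relations (2.1) hold for $\langle\ \rangle_M$ as well.

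Write $\chi_P(M)$ for the result of surgery on $P\subset M$. If $P$ is a framed link and $\chi_P(M)$ is a RHS, then

$$
\tau_K(\chi_P(M))=U_+^{-b_+(P)}U_-^{-b_-(P)}\,\langle P;\Omega,\dots,\Omega\rangle_M , \tag{2.4}
$$

where $b_\pm(P)$ refer to the rational linking matrix of $P$ in $M$. This follows from eq. (2.3), because the linking matrix of $E\cup P$ is congruent over $\mathbb Q$ to the direct sum of that matrix and the matrix of $E$.

Our main variable will be

$$
y=\frac{z-\delta}{h}.
$$

By fact 2, $\Omega$ is a unit times $\prod_{0<i<d}(z-z_i)$. Eq. (2.2) now shows that $\Omega\in h^{d-1}\mathcal O[y]$ and that $2v(U_\pm)=v(\Omega(\delta))=2(d-1)$. Hence

$$
\Omega/U_\pm\in\mathcal O[y]. \tag{2.5}
$$

### 2.2 Perturbative Invariants

Ohtsuki [O2] defined $\tau(M)=1+\sum_{i\ge1}\lambda_i(M)h^i$ as the unique rational series such that, for each $n$ and all sufficiently large primes $K$,

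$$
\Big(\frac{H}{K}\Big)\,H\,\tau_K(M)\equiv 1+\sum_{i=1}^n\lambda_i(M)h^i \pmod{h^{n+1}}. \tag{2.6}
$$

Here $H=|H_1(M,\mathbb Z)|$ and the first factor is the Legendre symbol. In particular, $\tau_K(M)$ is a unit of $\mathcal O$ for large $K$.

For $K>n+1$ we have $\mathcal O/h^{n+1}=\mathbb F_K[h]/h^{n+1}=\mathbb F_K[t]/t^{n+1}$, where $h=e^{2t}-1$. Define the logarithm of a unit of this ring by dividing it by its constant term and applying the truncated logarithmic series. This turns products into sums. Eqs. (1.2) and (2.6) then say that for large $K$

$$
S_n(M)-S_n(S^3)\equiv \text{the coefficient of }t^n\text{ in }\log\tau_K(M)\pmod K. \tag{2.7}
$$

## 3. Special Links

Let $L=L_1\cup\dots\cup L_N$ be a link in a RHS $M$, with exterior $X$. Let $I$ be the augmentation ideal of $\mathbb Q[\pi_1X]$. Its power $I^k$ is spanned by the products $(g_1-1)\cdots(g_k-1)$. The meridians $\mu_j$ form a basis of $I/I^2=H_1(X,\mathbb Q)$, and the coordinates of a curve in this basis are its linking numbers with the $L_j$.

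Suppose that different components have zero linking number. Then the $j$th boundary torus of $X$ carries an essential simple closed curve $\ell_j$, different from the meridian, which vanishes in $H_1(X,\mathbb Q)$. We call it the *longitude*. It may run along $L_j$ several times. Up to normalization, Milnor's triple linking numbers [Mi] are the coefficients of the products $(\mu_a-1)(\mu_b-1)$ in the classes $\ell_j-1\in I^2/I^3$.

**Definition 3.1.** We call $L$ *algebraically split* (ASL) when its pairwise linking numbers vanish, and *special algebraically split* (SASL) when its triple linking numbers vanish too. We call it a *boundary link* (BL) when its components bound disjoint Seifert surfaces. An ASL has *degree at least $k$* if $\ell_j-1\in I^k$ for all $j$.

**Lemma 3.1.** *An ASL has degree at least $2$, a SASL has degree at least $3$, and a BL has degree at least $k$ for every $k$.*

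*Proof.* The first two claims restate the definitions. For the third, which is classical, let $F$ be the free group on $N$ letters. Recording the passages of a loop through the Seifert surfaces defines a homomorphism $\rho:\pi_1X\to F$. Suitably based meridians give a homomorphism $\iota:F\to\pi_1X$ with $\rho\iota={\rm id}$. Since the elements $\mu_j-1$ span $I/I^2$, the map $\iota$ is surjective on group algebras modulo $I^k$. Hence $\rho$ is injective on these quotients. A longitude can be pushed off all the surfaces, so $\rho(\ell_j)=1$ and $\ell_j-1\in I^k$. ∎

### 3.1 Bracelets

**Definition 3.2** (cf. [Go], [BN]). A *bracelet* $\Gamma\subset M$ is an embedded trivalent graph made of disjoint circles, called *rings*, and a compact 1-manifold, called the *string*. Each ring carries exactly two vertices, and the vertices are the endpoints of the string. The string may be disconnected and may have closed components. The graph is framed, that is, thickened to an oriented surface.

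The vertices cut each ring into two *branches*, which we label $+$ and $-$. Keeping one branch of every ring leaves a framed link. We define $\langle\Gamma\rangle_M$ as the sum of the brackets of all these links, each multiplied by the signs of the branches kept.

**Lemma 3.2.** *Coloring a framed knot by $y$ is the same as replacing it by $-\frac1{2h}$ times a bracelet whose two rings are parallels of the knot.*

*Proof.* In the framing annulus draw two concentric circles, and join them by two nearby radial segments. Label the short branches $+$ and the long branches $-$. The two short branches produce the boundary of a disc in the annulus, and so do the two long ones. Each mixed choice produces a copy of the core. The total is $2\delta-2z=-2hy$. ∎

**Lemma 3.3.** *Let $D$ be a union of some rings of $\Gamma$. Let $\Gamma'$ be obtained by replacing an arc in the interior of the string with another framed arc, homotopic to it in $M\setminus D$ with fixed endpoints. Then $\langle\Gamma\rangle_M-\langle\Gamma'\rangle_M$ is $h$ times an $\mathcal O$-linear combination of brackets of bracelets. Each of these has the same rings as $\Gamma$, except that one ring outside $D$ may be missing.*

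*Proof.* By general position, the replacement is a sequence of isotopies, twists of the framing, and crossing changes of the arc with the string or with a branch outside $D$. We apply eq. (2.1) to each step.

A twist changes the bracket by a multiple of $h$ times itself. A crossing change with the string changes it by $\pm(A-A^{-1})$ times the difference of the two smoothings, and these are bracelets with the same rings.

Now let the arc cross a branch of some ring. The terms which keep the other branch of that ring do not change, so they cancel in the difference. Erase that other branch. The crossed branch becomes part of the string, and we are in the previous case with one ring fewer. ∎

**Proposition 3.1.** *A bracelet $\Gamma$ with $r$ rings in a RHS $M$ satisfies $v\langle\Gamma\rangle_M\ge r/2$.*

*Proof.* First let $M=S^3$, and use induction on $r$. For $r=0$ the bracket lies in $\mathbb Z[A^{\pm1}]$. For $r>0$ choose a ring. Then $\langle\Gamma\rangle$ is the difference of the brackets of two bracelets with $r-1$ rings, obtained by keeping one or the other branch. The branches are homotopic in $S^3$, so Lemma 3.3 with $D=\emptyset$ gives $v\langle\Gamma\rangle\ge1+(r-2)/2$.

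For general $M$, eqs. (2.3) and (2.5) express $\langle\Gamma\rangle_M$ as a bracket in $S^3$ in which $E$ is colored by elements of $\mathcal O[y]$. By Lemma 3.2, each factor $y$ costs one power of $h$ and supplies two rings. The estimate is therefore unchanged. ∎

In particular, a link colored by elements of $\mathcal O[y]$ has its bracket in $\mathcal O$.

### 3.2 The Bracket of Special Links

Call a link in $M$ *$k$-deep* if each of its components $R$ has the following property: $R-1$ lies in the $k$th power of the augmentation ideal of $\mathbb F_K[\pi_1Y]$, where $Y$ is the complement of the other components. The property does not depend on the orientation or basing of $R$. A sublink of a $k$-deep link is $k$-deep.

**Proposition 3.2.** *Let $k\ge2$. Suppose that a bracelet $\Gamma$ in a RHS $M$ has $s$ rings which form a $k$-deep link, and $r$ further rings. Then*

$$
v\langle\Gamma\rangle_M\ \ge\ \frac{ks+r}{k+1}. \tag{3.1}
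$$

*Proof.* We call the two kinds of rings deep and ordinary, and use induction on $s$, for all $r$ at once. The case $s=0$ follows from Proposition 3.1.

Let $s>0$, and let $W\subset\mathcal O$ be the ideal of elements of valuation at least $(ks+r)/(k+1)$. By the induction hypothesis, a bracelet $\Gamma'$ with $s-1$ deep rings satisfies

* (a) $h\langle\Gamma'\rangle_M\in W$ if it has at least $r-1$ ordinary rings;
* (b) $\langle\Gamma'\rangle_M\in W$ if it has $r+k$ ordinary rings.

Choose a deep ring $R$. Let $D$ be the union of the other deep rings and put $Y=M\setminus D$. Erasing $R$ leaves a gap in the string. For a framed arc $\alpha$ which bridges the gap and avoids the rest of the graph, let $\Gamma(\alpha)$ be the resulting bracelet. It has $s-1$ deep and $r$ ordinary rings.

By Lemma 3.3 and (a), the class of $\langle\Gamma(\alpha)\rangle_M$ modulo $W$ depends only on the homotopy class of $\alpha$ in $Y$. By (a) again, it is annihilated by $h$, and hence by $K$. Let $\beta$ be the negative branch of $R$, and base $\pi_1Y$ at its initial point. The formula

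$$
\psi(g)=\langle\Gamma(g\beta)\rangle_M \bmod W
$$

therefore extends to an additive map $\psi:\mathbb F_K[\pi_1Y]\to\mathcal O/W$, and $\langle\Gamma\rangle_M\equiv\psi(R-1)$.

Since $R$ is deep, $R-1$ is a sum of products $(g_1-1)\cdots(g_k-1)$. The value of $\psi$ on such a product is the class of the bracket of a single bracelet. To construct it, fill the gap with $\beta$ and insert $k$ consecutive rings near the start of $\beta$. The $i$th ring has a short negative branch, and a positive branch which runs around $g_i$. This bracelet has $r+k$ ordinary rings, so its bracket lies in $W$ by (b). Thus $\langle\Gamma\rangle_M\in W$. ∎

To apply this to a link, we would like to frame it by its longitudes. A longitude need not be a parallel, but modulo $K$ it can be replaced by one.

**Corollary 3.1.** *Let $L$ be a link of degree at least $k\ge2$ in a RHS $M$. For every sufficiently large prime $K$ there is a framing of $L$ such that for all $m_1,\dots,m_N\ge0$*

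$$
v\langle L;y^{m_1},\dots,y^{m_N}\rangle_M\ \ge\ \frac{k-1}{k+1}\,(m_1+\dots+m_N). \tag{3.2}
$$

*For $M=S^3$ one can take the zero framing.*

*Proof.* An expression of $\ell_j-1$ through products $(g_1-1)\cdots(g_k-1)$ has finitely many rational coefficients, so it can be reduced modulo any large $K$. Thus $\ell_j=1$ in the quotient of $\mathbb F_K[\pi_1X]$ by the $k$th power of its augmentation ideal. If $K\ge k$, every group element $g$ satisfies $g^K=1$ in this quotient, because $g^K-1=(g-1)^K$.

Write $\ell_j=\gamma^b\mu_j^a$, where $\gamma$ is some parallel of $L_j$ and $b\neq0$. For large $K$ there is an integer $b^*$ with $bb^*\equiv1 \pmod K$. The parallel $\gamma_j=\gamma\mu_j^{ab^*}$ equals $\ell_j^{\,b^*}=1$ in the quotient. Frame $L_j$ by $\gamma_j$. In $S^3$ we simply take $\gamma_j=\ell_j$.

Any system of parallels for this framing is $k$-deep. Indeed, given one of its curves, shrink the tubular neighborhood of $L$ so that it misses this curve and still contains all the others. The curve is then homotopic to some $\gamma_j$ in a copy of $X$ which avoids the other curves.

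Put $m=\sum m_j$. Lemma 3.2 turns the colored link into $(-2h)^{-m}$ times a bracelet with $2m$ deep rings. By Proposition 3.2 the valuation is at least $2km/(k+1)-m$. ∎

### 3.3 Rational Surgery on Special Links

**Lemma 3.4** (cf. [GMW]). *Let a framed link in a solid torus be colored by elements of $\mathcal O[y]$. In all brackets it can be replaced by the core, colored by one fixed element of $\mathcal O[y]$.*

*Proof.* By fact 1 we may replace the link by a color $\omega=\sum_{i<d}c_iy^i$ with $c_i\in\mathbb Q(q)$. The numbers $(y^m,\omega)$ and $(y^m,y^i)$ lie in $\mathcal O$, by the remark after Proposition 3.1. It is therefore enough to show that the matrix $(y^m,y^i)_{0\le m,i<d}$ has unit determinant.

Up to unit factors in its columns, $(y^m,e_i)=e_i(\delta)\big((z_i-\delta)/h\big)^m$ is a Vandermonde matrix. By eq. (2.2) its determinant has valuation $\binom d2$. Since $y^i$ equals $h^{-i}e_i$ plus terms of lower degree, passing from the $e_i$ to the $y^i$ lowers this valuation by exactly $\binom d2$. ∎

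From now on a rational surgery is assigned to each component of $L$, subject only to the condition that $\chi_{L'}(M)$ is a RHS for every sublink $L'\subset L$.

**Proposition 3.3.** *Let $L$ have degree at least $k\ge2$ and let $K$ be a sufficiently large prime. There are units $c_j\in\mathcal O$ and elements $a_{L''}\in\mathcal O$ such that for all $L'\subset L$*

$$
\tau_K(\chi_{L'}(M))=\tau_K(M)\,\Big(\prod_{L_j\subset L'}c_j\Big)\sum_{L''\subset L'}a_{L''},\qquad a_\emptyset=1,\quad v(a_{L''})\ge\frac{k-1}{k+1}\,\#L''. \tag{3.3}
$$

*Proof.* Frame $L$ as in Corollary 3.1. By the usual continued fraction construction, the rational surgery on $L_j$ is an integer surgery on a link $P_j$ in its tubular neighborhood. Since $L$ is an ASL, the linking matrix of $\bigcup P_j$ in $M$ is block diagonal. Its blocks are nondegenerate, because each $\chi_{L_j}(M)$ is a RHS. We can therefore distribute the factors $U_\pm^{-1}$ of eq. (2.4), one to each component of $P_j$, in a way that does not depend on $L'$.

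By eq. (2.5) and Lemma 3.4, the colored link $P_j$ can be replaced by a color $\omega_j\in\mathcal O[y]$ on $L_j$. Thus

$$
\tau_K(\chi_{L'}(M))=\langle L';(\omega_j)\rangle_M. \tag{3.4}
$$

Let $c_j$ be the constant term of $\omega_j$ as a polynomial in $y$. Eqs. (3.2) and (3.4) give $\tau_K(\chi_{L_j}(M))\equiv c_j\tau_K(M)\pmod h$. Both invariants are units, so $c_j$ is a unit. Put

$$
a_{L''}=\langle L'';(\omega_j/c_j-1)\rangle_M\,/\,\tau_K(M).
$$

The formula in (3.3) is the multilinear expansion of eq. (3.4). The estimate follows from eq. (3.2), since $\omega_j/c_j-1\in y\,\mathcal O[y]$. ∎

## 4. Finite Type Invariants

### 4.1 Definitions

For a rational valued invariant $\lambda$ of rational homology spheres put

$$
\tilde\lambda(L,M)=\sum_{L'\subset L}(-1)^{\#L'}\lambda(\chi_{L'}(M)). \tag{4.1}
$$

**Definition 4.1** ([O1], [Ga], as extended in [R1]). The *Ohtsuki order* of $\lambda$ is at most $N$ if $\tilde\lambda(L,M)=0$ for every RHS $M$, every ASL $L\subset M$ with $N+1$ components, and every assignment of rational surgeries as above. The order is the least such $N$. Replacing ASL by SASL defines the *Ohtsuki′ order*, and replacing it by BL defines the *Garoufalidis order*.

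### 4.2 An Upper Estimate of the Orders

**Proposition 4.1.** *Let $n\ge1$ and let $L\subset M$ have degree at least $k\ge2$. Then*

$$
\tilde S_n(L,M)=0\qquad\text{if}\qquad \#L>\frac{k+1}{k-1}\,n. \tag{4.2}
$$

*In particular, the Ohtsuki, Ohtsuki′ and Garoufalidis orders of $S_n$ are at most $3n$, $2n$ and $n$.*

*Proof.* As in [R1], we count the surgeries on which a single term can depend. Put $w=(k+1)/(k-1)$ and let $K$ be large. Describe a sublink $L'$ by variables $x_j\in\{0,1\}$, with $x_j=1$ when $L_j\subset L'$. In $\mathbb F_K[t]/t^{n+1}$ eq. (3.3) gives

$$
\log\tau_K(\chi_{L'}(M))=\log\tau_K(M)+\sum_j x_j\log c_j+\log\Big(1+\sum_{\emptyset\ne L''\subset L}a_{L''}\prod_{L_j\subset L''}x_j\Big).
$$

The sum inside the last logarithm is divisible by $t$, and its coefficient at $t^i$ has degree at most $wi$ in the $x_j$. Its powers have the same property, and hence so does the logarithm. By eq. (2.7), $S_n(\chi_{L'}(M))$ is given modulo $K$ by a polynomial of degree at most $wn$ in the $x_j$.

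If $\#L>wn$, every monomial of this polynomial misses some variable and cancels in the sum (4.1). The rational number $\tilde S_n(L,M)$ then vanishes modulo all large primes, so it is zero.

By Lemma 3.1 we may take $k=2$ for an ASL and $k=3$ for a SASL, which gives $wn=3n$ and $wn=2n$. For a BL we take $k=2n+2$, which gives $wn<n+1$. ∎

### 4.3 The Exact Orders

**Proposition 4.2.** *The Ohtsuki, Ohtsuki′ and Garoufalidis orders of $S_n$ are exactly $3n$, $2n$ and $n$.*

All three examples come from the $0$-framed Borromean rings $B\subset S^3$. Put $Q_i=\prod_{0\le a<i}(z-z_{2a})$ and $\{m\}!=\{1\}\cdots\{m\}$. Habiro's formula [Ha, Corollary 14.2], written for the bracket by the substitution $V_1=-z$, reads

$$
\langle B;Q_{i_1},Q_{i_2},Q_{i_3}\rangle=
\begin{cases}(\{i\}!)^2\,\{2i+1\}!\,/\,\{1\}&\text{if } i_1=i_2=i_3=i,\\ 0&\text{otherwise.}\end{cases} \tag{4.3}
$$

We also need the series

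$$
\Phi(\xi)=\sum_{i\ge0}(2i+1)!!\,\xi^i,\qquad \log\Phi(\xi)=\sum_{n\ge1}\phi_n\xi^n .
$$

All coefficients of $\Phi$ are odd. Modulo $2$ we thus have $\Phi\equiv1/(1-\xi)$ and $\xi\Phi'/\Phi\equiv\xi/(1-\xi)$. Hence $n\phi_n$ is an odd integer, and $\phi_n\ne0$.

*Proof of Proposition 4.2.* Let $L$ consist of $n$ parallels of each component of $B$, all with surgery coefficient $+1$. We claim that

$$
\tilde S_n(L,S^3)=(-4)^n\,(n!)^3\,\phi_n\ne0. \tag{4.4}
$$

Let $K$ be large. The colors in eq. (3.4) are now all equal to one element $\omega\in\mathcal O[y]$. Blowing down a $+1$-framed unknot gives $(\omega,1)=1$ and $(\omega,z)=-A^{-3}\delta$. In other words, $\omega(z_0)=1$ and $\omega(z_1)=-A^{-3}$. Modulo $h^2$, both $-A^{-3}-1$ and the value of $y$ at $z_1$ equal $-3h/4$. Therefore

$$
\omega=1+cy+\cdots,\qquad c\equiv1\pmod h .
$$

If $L'$ contains $\nu_1,\nu_2,\nu_3$ parallels of the three components, then

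$$
\tau_K(\chi_{L'}(S^3))=\langle B;\omega^{\nu_1},\omega^{\nu_2},\omega^{\nu_3}\rangle=\sum_{0\le i_1,i_2,i_3\le n}\binom{\nu_1}{i_1}\binom{\nu_2}{i_2}\binom{\nu_3}{i_3}\,a_{i_1i_2i_3}, \tag{4.5}
$$

where $a_{i_1i_2i_3}=\langle B;(\omega-1)^{i_1},(\omega-1)^{i_2},(\omega-1)^{i_3}\rangle$.

By eq. (3.2), a monomial of degree $e$ in the $\nu$'s enters eq. (4.5) with a coefficient of valuation at least $e/3$. Call a term *minor* if this inequality is strict. Multiplying a minor term by any term of (4.5) gives a minor term. Hence minor terms affect the coefficient of $t^n$ in the logarithm only in degrees below $3n$, and these degrees cancel in the sum (4.1).

Give $h$ weight $1$ and $y$ weight $1/3$. By eq. (3.2), the valuation of a colored bracket of $B$ is at least the total weight of its colors. Both $\omega-1$ and $(z-z_{2a})/h$ equal $y$ plus terms of higher weight. Up to minor terms we may therefore replace $(\omega-1)^i$ by $h^{-i}Q_i$ and apply eq. (4.3). We may also replace $\binom\nu i$ by $\nu^i/i!$, then $\{m\}$ by $mh$, and finally $h$ by $2t$. This turns eq. (4.5) into

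$$
\sum_{i=0}^n\frac{(2i+1)!}{i!}\,(2t\,\nu_1\nu_2\nu_3)^i\equiv\Phi(4t\,\nu_1\nu_2\nu_3)\pmod{t^{n+1}} .
$$

The coefficient of $t^n$ in its logarithm is $4^n\phi_n(\nu_1\nu_2\nu_3)^n$. Each $\nu_a$ is the sum of $n$ of the variables $x_j$. The only monomial of $(\nu_1\nu_2\nu_3)^n$ which contains all the variables is $(n!)^3x_1\cdots x_{3n}$. This proves eq. (4.4) modulo all large primes, and hence proves it. The Ohtsuki order is thus $3n$.

Now group the terms of $\tilde S_n(L,S^3)$ according to which parallels of the third component they use. These parallels form an unlink, so surgery on them gives $S^3$ again. Up to sign, each group is the alternating sum for a $2n$-component link made of $0$-framed parallels of a two-component ASL. Such a link is a SASL: its triple linking numbers are those of the two-component link with a repeated index, and these vanish by antisymmetry [Mi]. At least one group has a nonzero sum, so the Ohtsuki′ order is $2n$.

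Finally, group the terms according to the parallels of the last two components, which also form an unlink. Up to sign, each group is the alternating sum for $n$ zero-framed parallels of a knot in $S^3$. They bound parallel Seifert surfaces, so they form a BL. Again one group has a nonzero sum, and the Garoufalidis order is $n$. ∎

## 5. Discussion

In [R1] the finite type property is deduced from a bound of Melvin–Morton type on the colored Jones polynomial. We did not need that bound, but for links in $S^3$ it is a quick consequence of Corollary 3.1.

Let $L\subset S^3$ be $0$-framed and of degree at least $k$, and treat $A$ as a variable. If an integer Laurent polynomial vanishes at $A=-1$ to order exactly $e$, then its value at our root of unity has valuation $e$ for all large $K$. Since $z+2=hy+O(h^2)$, eq. (3.2) shows that $\langle L;(z+2)^{m_1},\dots,(z+2)^{m_N}\rangle$ vanishes at $A=-1$ to order at least $\frac{2k}{k+1}\sum m_j$. This is the divisibility found in [KS] and [CM]. The color of the $\alpha$-dimensional representation is

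$$
(-1)^{\alpha-1}e_{\alpha-1}=\sum_{m\ge0}(-1)^m\,\frac{\alpha(\alpha^2-1)\cdots(\alpha^2-m^2)}{(2m+1)!}\,(z+2)^m .
$$

Hence the coefficient of $t^n$ in the colored Jones polynomial of $L$ is $\alpha_1\cdots\alpha_N$ times a polynomial of degree at most $\frac{k+1}{2k}\,n$ in the $\alpha_j^2$. For the three classes of special links this gives the bounds $3n/4$, $2n/3$ and $n/2$ of [R1].

Working at a prime $K$ until the last step removes two complications. The surgery color (2.5) is a polynomial, so there is no question of convergence and no need to present $M$ by an algebraically split link. Also, a rational self-linking number becomes an integer modulo $K$, so homologically nontrivial components require only the choice of framing made in Corollary 3.1.

## References

[B1] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Three-manifold invariants derived from the Kauffman bracket*, Topology **31** (1992) 685–699.

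[B2] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology **34** (1995) 883–927.

[BGRT] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres II: invariance and universality*, Selecta Math. **8** (2002) 341–371.

[BN] D. Bar-Natan, *Bracelets and the Goussarov filtration of the space of knots*, arXiv:math/0111267.

[CM] T. Cochran, P. Melvin, *Quantum cyclotomic orders of 3-manifolds*, Topology **40** (2001) 95–125.

[Ga] S. Garoufalidis, *On finite type 3-manifold invariants I*, J. Knot Theory Ramifications **5** (1996) 441–461.

[GGP] S. Garoufalidis, M. Goussarov, M. Polyak, *Calculus of clovers and finite type invariants of 3-manifolds*, Geom. Topol. **5** (2001) 75–108.

[GMW] P. Gilmer, G. Masbaum, P. van Wamelen, *Integral bases for TQFT modules and unimodular representations of mapping class groups*, arXiv:math/0207093.

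[Go] M. Goussarov, *Interdependent modifications of links and invariants of finite degree*, Topology **37** (1998) 595–602.

[Ha] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. **171** (2008) 1–81; arXiv:math/0605314.

[HM] N. Habegger, G. Masbaum, *The Kontsevich integral and Milnor's invariants*, Topology **39** (2000) 1253–1289.

[HO] N. Habegger, K. Orr, *Milnor link invariants and quantum 3-manifold invariants*, Comment. Math. Helv. **74** (1999) 322–344.

[KS] A. Kricker, B. Spence, *Ohtsuki's invariants are of finite type*, arXiv:q-alg/9608007.

[Le] T. Le, *An invariant of integral homology 3-spheres which is universal for all finite type invariants*, Amer. Math. Soc. Transl. Ser. 2 **179** (1997) 75–100.

[Les] C. Lescop, *Surgery formulae for finite type invariants of rational homology 3-spheres*, arXiv:math/0703347.

[Mi] J. Milnor, *Isotopy of links*, in: Algebraic Geometry and Topology, Princeton Univ. Press (1957) 280–306.

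[O1] T. Ohtsuki, *Finite type invariants of integral homology 3-spheres*, J. Knot Theory Ramifications **5** (1996) 101–115.

[O2] T. Ohtsuki, *A polynomial invariant of rational homology 3-spheres*, Invent. Math. **123** (1996) 241–257.

[O3] T. Ohtsuki, *The perturbative SO(3) invariant of rational homology 3-spheres recovers from the LMO invariant*, Topology **39** (2000) 1103–1135.

[R1] L. Rozansky, *The trivial connection contribution to Witten's invariant and finite type invariants of rational homology spheres*, arXiv:q-alg/9503011.

[R2] L. Rozansky, *Witten's invariants of rational homology spheres at prime values of K and trivial connection contribution*, arXiv:q-alg/9504015.

[T1] S. Tsuji, *The quotient of a Kauffman bracket skein algebra by the square of an augmentation ideal*, arXiv:1606.01096.

[T2] S. Tsuji, *Construction of an invariant for integral homology 3-spheres via completed Kauffman bracket skein algebras*, arXiv:1607.01580.

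[Wi] E. Witten, *Quantum field theory and the Jones polynomial*, Commun. Math. Phys. **121** (1989) 351–399.
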